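\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\newcommand{\Hs}{\mathcal H}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pr}{\operatorname{pr}}

\title{On minimax estimation via measure transport without invertibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study estimation in Hellinger distance with models formed by pushing a Gaussian or uniform reference distribution on $\R^m$ through a parameterized family of maps. We assume neither invertibility nor any bound on weights or Jacobians, so the distributions in the model may be mutually singular. We prove an oracle inequality, valid for every data-generating distribution, whose complexity term is polynomial in the size of any circuit that evaluates the map. In particular, generators built from the standard components of neural networks can be learned in Hellinger and total variation distance from polynomially many samples. For fully connected ReLU networks with $W$ weights and depth $L$, we determine the minimax squared Hellinger risk up to a universal constant, over a wide range of network sizes and sample sizes $N$. It is $\min\{1,mWL\log W/N\}$, so the complexity is $m$ times the VC dimension. The direction in which a map is parameterized also matters: for one and the same class of triangular networks on $\R^d$, the pushforward model needs $d$ times as many samples as the pullback model.
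\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Many statistical models are specified by a procedure for simulating from them. One draws $Z$ from a reference distribution $\eta$ on $\R^m$ and returns $T_\theta(Z)$, where $T_\theta:\R^m\to\R^d$ depends on $W$ real parameters. The model is
\begin{equation}\label{model}
P_\theta=(T_\theta)_\#\eta,\qquad \theta\in\Theta\subseteq\R^W .
\end{equation}
Normalizing flows, the generators of adversarial networks and discretized diffusion samplers all have this form.

Wang and Marzouk \cite{WM22} asked when transport-based estimators are consistent, whether they attain minimax rates, and how the maps should be parameterized. They answered these questions in Hellinger distance for classes of diffeomorphisms of bounded domains, with bounded derivatives and Jacobian determinants bounded from below. Under those conditions the density is a Lipschitz function of the map, and metric entropy bounds pass from maps to densities.

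Most models of the form \eqref{model} do not meet these conditions. The dimensions $m$ and $d$ differ, the map folds or collapses parts of the latent space, and the weights are unconstrained. Then $P_\theta$ may have components of several dimensions, and an arbitrarily small change in $\theta$ may produce a measure singular to $P_\theta$. The model has infinite Hellinger entropy and no likelihood. Even when a density exists, it is an integral over the fibre $T_\theta^{-1}(x)$, and the network does not compute it. For these reasons, the theory of such models has mostly used Wasserstein and weaker distances.

This paper shows that the conditions on the map can be dropped without weakening the distance. Let $X_1,\dots,X_N$ be i.i.d.\ from an arbitrary distribution $P_0$ on $\R^d$, and let $h$ be the Hellinger distance. We construct Borel estimators $\hat\theta\in\Theta$ such that, for a universal constant $C$, all $P_0$ and all $u\ge0$,
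\begin{equation}\label{oracle}
P_0^N\Big(h^2(P_{\hat\theta},P_0)>C\Big[\inf_{\theta\in\Theta}h^2(P_\theta,P_0)+\frac{\Delta+u}{N}\Big]\Big)\le e^{-u}.
\end{equation}
The complexity $\Delta$ depends only on the architecture of $T$ and, logarithmically, on $N$.

\paragraph{Contributions}
Our first contribution is that \eqref{oracle} holds for very general architectures (Theorem \ref{thm:circuit}). Suppose that $T_\theta(z)$ can be evaluated by $t$ arithmetic operations, comparisons, exponentials, logarithms and Gaussian distribution functions. Then one may take $\Delta=Wm\log N+t^8$. The same holds, with a constant in place of $t^8$, for every family definable in an o-minimal structure. The main step is geometric. Any such pushforward is close in total variation to a finite sum of pushforwards of Lebesgue measure on coordinate slices, along which the map is an immersion. The number of slices does not depend on $\theta$.

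Our second contribution is the exact order of $\Delta$ for fully connected ReLU networks of depth $L$. In the range of sizes given in Theorem \ref{thm:minimax}, the minimax squared Hellinger risk is of order $\min\{1,\Delta/N\}$, with $\Delta$ as follows.
\begin{center}
\begin{tabular}{ll}
model & $\Delta$\\ \hline
pushforwards $T_\#\eta$ under arbitrary networks $T:\R^m\to\R^d$ & $mWL\log W$\\
pushforwards $T_\#\eta$ under triangular networks $T$ on $\R^d$ & $dWL\log W$\\
pullbacks $S^\#\eta$ under the same triangular networks $S$ & $WL\log W$
\end{tabular}
\end{center}
The quantity $WL\log W$ is the VC dimension bound for such networks, which is sharp in general \cite{BHLM19}. Thus the latent dimension multiplies the sample complexity, even for one-dimensional data. The last two lines bear on the question of parameterization. In \cite{WM22} the pullback convention is chosen for computational reasons. For neural parameterizations it also saves a factor $d$ in the worst-case number of samples.

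These results are statistical, and we give no efficient algorithm. Under cryptographic assumptions there is none in general, even for Wasserstein loss \cite{CLLM22}.

\paragraph{Further related work}
Likelihood theory for regular invertible maps is developed in \cite{ISPH22,WM22,MRWZ24}. For non-invertible generators, rates in Wasserstein and related distances are obtained in \cite{SBD21,LKC22,SAL24}, and \cite{CKKL23} obtains Hellinger rates after Gaussian noise is added. In total variation, \cite{WDS19} treats a single ReLU layer, and \cite{JKURP23} treats conditional models, with several layers when the hidden activations are observed. The paper \cite{CLLZ22} learns randomly perturbed polynomial transformations of Gaussians in parameter and Wasserstein distance. It also shows that recovering the parameters of a worst-case quadratic map takes exponentially many samples. By Theorem \ref{thm:circuit}, polynomially many samples always suffice for the distribution. We know of no earlier Hellinger or total variation bound for general multilayer generators, and of no earlier lower bound with the factor $m$.

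Our upper bounds are the counterparts, for generative models, of the VC bounds of \cite{GJ95,KM97,BHLM19}. Definability has recently been used for supervised learning in \cite{KCSKB26,FMNRS26}. Those results concern a function that the network computes, or that has a first-order definition in terms of the network. An integral over a fibre is in general neither. Our estimator is the $\rho$-estimator of Baraud, Birg\'e and Sart \cite{BBS17,BB18}, applied to surrogate densities; see \cite{CL26} for another route from VC bounds to Hellinger rates. The lower bounds combine bit extraction, as in \cite{BHLM19}, with a variant of the Thue--Morse sequence. Networks that extract many random digits from few inputs are studied in \cite{BT18}.

\paragraph{Structure of the paper}
Section \ref{sec:relu} states the results for ReLU networks. Section \ref{sec:general} defines the estimator and gives a concentration inequality under an abstract counting condition. Section \ref{sec:circuit} treats general architectures. Sections \ref{pf:general}--\ref{pf:relu} contain the proofs.

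Throughout, $N\ge2$, and $\eta=\eta_1^{\otimes m}$, where $\eta_1$ is either $N(0,1)$ or the uniform distribution on $[0,1]$. For finite measures we write $h^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$ and $\|P-Q\|=\int|dP-dQ|$. Thus $h^2\le\|P-Q\|$, and $\|P-Q\|\le2h$ for probability measures. For a bijection $S$ we set $S^\#\eta=(S^{-1})_\#\eta$. The letters $c,C$ denote positive universal constants, and $\asymp$ is equality up to such constants.

\section{Neural transport maps I: ReLU networks}\label{sec:relu}

\subsection{Statistical convergence rates}

A \emph{ReLU architecture} has $m$ inputs, $U$ hidden units arranged in $L\ge1$ nonempty layers, and $d$ outputs. Each hidden unit returns the positive part of an affine function of the inputs and of units in earlier layers. Each output is an affine function of the inputs and hidden units. Every coefficient of these affine functions is either a fixed constant or a coordinate of $\theta\in\R^W$. Skip connections and shared weights are therefore allowed. We write $T_\theta:\R^m\to\R^d$ for the resulting map and put $H=\max\{2,m,U,W\}$.

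\begin{thm}\label{thm:relu}
Fix a ReLU architecture and a nonempty semialgebraic set $\Theta\subseteq\R^W$, for instance $\Theta=\R^W$.
\begin{enumerate}[label=\textbf{(\roman*)}]
\item For the model $P_\theta=(T_\theta)_\#\eta$ there is an estimator satisfying \eqref{oracle} with
\[\Delta=Wm\,(L\log H+\log N).\]
\item Suppose that $m=d$, that $\eta$ is Gaussian and that $T_\theta$ is bijective for all $\theta\in\Theta$. For the model $P_\theta=(T_\theta)^\#\eta$ there is an estimator satisfying \eqref{oracle} with
\[\Delta=W(L\log H+\log N).\]
\end{enumerate}
\end{thm}

In part (ii) the density is explicit, and the result is close to what VC theory and \cite{BB18} give directly. We include it for comparison with part (i). Since weights may be shared, part (i) covers iterated maps. For example, $n$ Euler steps along a ReLU velocity field on $\R^d$ give $\Delta$ of order $Wd(nL\log H+\log N)$, with no Lipschitz bound on the field.

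For a set $\mathcal P$ of distributions, define the minimax risk
\[\mathcal R_N(\mathcal P)=\inf_{\hat P}\sup_{P_0\in\mathcal P}\E_{P_0^N}h^2(\hat P,P_0).\]
The oracle inequality yields nonparametric rates, as in the following example.

\begin{cor}\label{cor:holder}
Fix $\alpha>0$, $0<c_1<B$ and a ReLU architecture $G_\vartheta:\R^k\to\R^d$. Let $\mathcal P$ consist of all $(G_\vartheta)_\#p$, where $\vartheta$ is arbitrary and $p\ge c_1$ is a density on $[0,1]^k$ with $\|p\|_{C^\alpha}\le B$. Then
\[\mathcal R_N(\mathcal P)=O\big((\log N/N)^{\frac{2\alpha}{2\alpha+k}}\big).\]
\end{cor}

When $G_\vartheta$ is the identity, this is the classical rate up to the logarithm, which \cite{WM22} attains by transport for $\alpha>k/2$. The corollary allows the density to be observed through an unknown network that may fold it or embed it in a larger space.

\subsection{Minimax rates, and pushforward versus pullback}

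Let $\mathcal F(m,d)$ be the set of maps $\R^m\to\R^d$ computed by the fully connected ReLU network with $L$ hidden layers of width $w$, no skip connections, and arbitrary real weights and biases. For $m,d\le w$ and $L\ge2$, it has $W\asymp w^2L$ parameters. Define also
\[\mathcal K(d)=\big\{\mathrm{id}+f:\ f\in\mathcal F(d,d),\ f_k\text{ depends only on }z_1,\dots,z_{k-1}\text{ for each }k\big\}.\]
The elements of $\mathcal K(d)$ are volume-preserving, bi-Lipschitz Knothe--Rosenblatt maps. Used as pullbacks they are additive masked autoregressive flows \cite{PPM17}. Used as pushforwards they are additive inverse autoregressive flows \cite{KSJCSW16}.

\begin{thm}\label{thm:minimax}
There is a universal constant $C_0$ such that the following holds whenever $C_0\le L\le w$ and $N\le w^L$.
\begin{enumerate}[label=\textbf{(\roman*)}]
\item If $3\le m\le\sqrt w$ and $1\le d\le w$, then
\[\mathcal R_N\big(\{T_\#\eta:T\in\mathcal F(m,d)\}\big)\asymp\min\Big\{1,\frac{mWL\log W}{N}\Big\}.\]
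\item If $3\le m=d\le\sqrt w$ and $\eta$ is Gaussian, then
\begin{align*}
\mathcal R_N\big(\{T_\#\eta:T\in\mathcal K(d)\}\big)&\asymp\min\Big\{1,\frac{dWL\log W}{N}\Big\},\\
\mathcal R_N\big(\{S^\#\eta:S\in\mathcal K(d)\}\big)&\asymp\min\Big\{1,\frac{WL\log W}{N}\Big\}.
\end{align*}
\end{enumerate}
The lower bounds hold for all $N$.
\end{thm}

The factor $m$ arises as follows. One pass through the network can read about $L\log W$ binary digits of a weight. However, each of the $m$ latent coordinates can supply that many random digits. Adding a suitable random integer with $mL\log W$ digits to a weight gives a distribution that depends on all of the corresponding digits of the weight. Yet each observation reveals only a bounded amount of information about them. As with lower bounds for the VC dimension, the construction uses large weights of high precision.

\section{General estimators based on surrogate densities}\label{sec:general}

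We use the language of o-minimality; see \cite{vdD98}. An \emph{o-minimal structure} is a collection of subsets of the spaces $\R^n$ that contains the semialgebraic sets and is closed under Boolean operations, products and projections. Its subsets of $\R$ must be finite unions of points and intervals. Its members, and maps whose graphs are members, are called \emph{definable}. The semialgebraic sets form one such structure, and it suffices for Section \ref{sec:relu}. Definable sets and maps are Borel, and a definable family of nonempty sets has a definable selection.

Let $\theta\mapsto P_\theta$ be a Markov kernel from a nonempty set $\Theta\subseteq\R^W$ to $\R^d$, and let $\Hs^r$ be $r$-dimensional Hausdorff measure on $\R^d$. We replace the missing likelihood by finite sums.

\begin{ass}\label{ass}
Let $\eps\ge0$ and $A\ge m+1$. For each $\theta\in\Theta$, $x\in\R^d$ and $r\in\{0,\dots,m\}$ there is a list of at most $A$ positive numbers, called \emph{terms}. Write $q^r_\theta(x)$ for their sum and $\nu_\theta(x,r,a)$ for the number of terms larger than $a$. The following hold.
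\begin{enumerate}[label=\textbf{(\roman*)}]
\item The set $\Theta$ and the maps $(\theta,x)\mapsto q^r_\theta(x)$ are definable in one o-minimal structure.
\item The measure $Q_\theta=\sum_{r=0}^mq^r_\theta\,\Hs^r$ satisfies $\|P_\theta-Q_\theta\|\le\eps$ for all $\theta\in\Theta$.
\item For any $n\ge1$ triples $(x_j,r_j,a_j)$ with $a_j\ge0$, the vector $(\nu_\theta(x_j,r_j,a_j))_{j\le n}$ takes at most $(An)^W$ values as $\theta$ ranges over $\Theta$.
\end{enumerate}
\end{ass}

Define the tests
\[\psi_{\theta,\theta'}(x)=\frac{\sqrt{q^r_{\theta'}(x)}-\sqrt{q^r_\theta(x)}}{\sqrt{q^r_{\theta'}(x)}+\sqrt{q^r_\theta(x)}},\]
where $r$ is the smallest index for which the denominator is positive. If there is no such index, set $\psi_{\theta,\theta'}(x)=0$. The estimator $\hat\theta$ is any Borel choice satisfying
\begin{equation}\label{estimator}
\Upsilon(\hat\theta)\le\inf_{\theta\in\Theta}\Upsilon(\theta)+\frac1N,\qquad\text{where }\ \Upsilon(\theta)=\sup_{\theta'\in\Theta}\frac1N\sum_{i=1}^N\psi_{\theta,\theta'}(X_i).
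\end{equation}
Such a choice exists by definable selection.

\begin{thm}\label{thm:general}
Under Assumption \ref{ass}, the estimator \eqref{estimator} satisfies \eqref{oracle} with
\[\Delta=W\log(AN)+N\eps.\]
\end{thm}

The number of terms enters only through its logarithm, and condition (iii) concerns single terms rather than their sum. We can therefore afford surrogates with exponentially many terms.

\section{Neural transport maps II: general architectures}\label{sec:circuit}

Let $\Phi$ be the standard normal distribution function, and adopt the convention $\log|0|=0$.

\begin{defin}
A \emph{circuit} of size $t$ is a sequence of $t$ real-valued nodes, some of which are designated as outputs. Each node is an input, a real constant, the sum or product of two earlier nodes, or one of the functions $\sgn$, $\exp$, $\log|\cdot|$, $\Phi$ applied to an earlier node.
\end{defin}

A bounded number of nodes gives the reciprocal $a^{-1}=\sgn(a)\exp(-\log|a|)$, with $0^{-1}=0$. The same is true of roots, maxima and conditional branches. Circuits thus include polynomial maps and networks with ReLU, sigmoid, tanh, SiLU or GELU activations, softmax attention and layer normalization. All circuits are definable in the structure generated by the Pfaffian functions, which is o-minimal \cite{Wil99}.

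\begin{thm}\label{thm:circuit}
Consider the model \eqref{model} with $\Theta=\R^W$.
\begin{enumerate}[label=\textbf{(\roman*)}]
\item If $(\theta,z)\mapsto T_\theta(z)$ is computed by a circuit of size $t\ge\max\{W,m,d\}$, there is an estimator satisfying \eqref{oracle} with
\[\Delta=Wm\log N+t^8.\]
\item If $(\theta,z)\mapsto T_\theta(z)$ is definable in some o-minimal structure, there is an estimator satisfying \eqref{oracle} with $\Delta=Wm\log N+C_T$, where $C_T<\infty$ depends only on $T$.
\end{enumerate}
\end{thm}

We have not optimized the exponent $8$. Part (ii) covers implicitly defined maps, such as inverses of networks and unique solutions of definable optimization problems.

Some restriction on oscillation is needed. Let $\eta$ be Gaussian on $\R^2$ and $T_\theta(z)=(z_1,z_2+\sin\theta z_1)$. Then $\KL(P_\theta,\eta)\le1/2$. For distinct positive integers $\theta,\theta'$, the variable $D=\sin\theta Z_1-\sin\theta'Z_1$ has $\E D^2\ge1/4$, so $h^2(P_\theta,P_{\theta'})=2\E[1-e^{-D^2/8}]\ge c$. By Fano's inequality, the minimax risk of this one-parameter family of analytic triangular diffeomorphisms does not tend to zero.

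\section{Proofs for Section \ref{sec:general}}\label{pf:general}

Steps 2 and 5 below are versions of the basic arguments for $\rho$-estimators \cite{BBS17,BB18}. Step 4 is an offset symmetrization in the manner of \cite{LRS15}. We write $P_N$ for the empirical measure.

\begin{proof}[Proof of Theorem \ref{thm:general}]
1. \textit{The tests are functions of the likelihood ratio.} Fix $\theta,\theta'$ and let $E_r=\{q^r_\theta+q^r_{\theta'}>0\}$. Since $Q_\theta+Q_{\theta'}$ is finite, $E_r$ is $\sigma$-finite for $\Hs^r$. It is therefore $\Hs^{r'}$-null for every $r'>r$. Hence, on $E_r\setminus\bigcup_{r'<r}E_{r'}$, the measures $Q_\theta$ and $Q_{\theta'}$ have $\Hs^r$-densities $q^r_\theta$ and $q^r_{\theta'}$. These disjoint sets carry both measures.

Let $s,a,b$ be the square roots of the densities of $P_0,Q_\theta,Q_{\theta'}$ with respect to $\mu=P_0+Q_\theta+Q_{\theta'}$. It follows that $\psi=\psi_{\theta,\theta'}$ satisfies $(a+b)\psi=b-a$ almost everywhere for $\mu$. Also $|\psi|\le1$.

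\smallskip
2. \textit{Mean and second moment.} Put $e=(a+b)/2$. Expanding $s=(s-e)+e$ gives
\begin{align*}
\psi s^2&=\psi(s-e)^2+\tfrac12\big[(s-a)^2-(s-b)^2\big]+\tfrac14(b^2-a^2),\\
\psi^2s^2&\le2(s-e)^2+\tfrac12(b-a)^2=(s-a)^2+(s-b)^2.
\end{align*}
Write $h_\theta=h(P_0,Q_\theta)$. We have $\|s-e\|_{L^2(\mu)}\le(h_\theta+h_{\theta'})/2$, and the masses of $Q_\theta$ and $Q_{\theta'}$ differ by at most $2\eps$. Therefore
\begin{equation}\label{moments}
P_0\psi\le\tfrac34h_\theta^2+\tfrac12h_\theta h_{\theta'}-\tfrac14h_{\theta'}^2+\eps\le\tfrac54h_\theta^2-\tfrac18h_{\theta'}^2+\eps,\qquad P_0\psi^2\le h_\theta^2+h_{\theta'}^2 .
\end{equation}

\smallskip
3. \textit{Covering numbers.} Fix $\theta_*\in\Theta$ and put $f_\theta=\psi_{\theta_*,\theta}$. We claim that on any points $x_1,\dots,x_{2N}$, the class $\{f_\theta\}$ has a $5/N$-net in the maximum norm with at most $e^V$ elements, where $V=CW\log(AN)$.

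Let $r_i$ be the smallest $r$ with $q^r_{\theta_*}(x_i)>0$, if there is one, and put $b_i=q^{r_i}_{\theta_*}(x_i)$. Let $k_0=\lceil N\log(AN^2)\rceil$. Apply Assumption \ref{ass}(iii) to all triples $(x_i,r,0)$, and to the triples $(x_i,r_i,b_ie^{k/N})$ with integer $|k|\le k_0$. There are at most $(AN)^C$ triples, so the counts split $\Theta$ into at most $e^V$ classes.

Let $\theta,\theta'$ lie in one class. Then $q^r_\theta(x_i)$ and $q^r_{\theta'}(x_i)$ vanish for the same $r$. So $f_\theta(x_i)=f_{\theta'}(x_i)$ if $r_i$ does not exist, or if $q^r_\theta(x_i)>0$ for some $r<r_i$. Otherwise $f_\theta(x_i)=g(q^{r_i}_\theta(x_i)/b_i)$, and likewise for $\theta'$, where
\[g(y)=\frac{\sqrt y-1}{\sqrt y+1}=\tanh\big(\tfrac14\log y\big).\]
If some term exceeds $b_ie^{k_0/N}$, both values lie in $[1-2/N,1]$. Suppose that no term does. In each list, the terms not exceeding $b_ie^{-k_0/N}$ sum to at most $b_i/N^2$, so deleting them changes $g$ by at most $2/N$. The remaining terms of the two lists can be matched with ratios at most $e^{1/N}$, which changes $g$ by at most $1/(4N)$. This proves the claim.

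\smallskip
4. \textit{Uniform deviations.} Let $\mathcal G=\{f_\theta,f_\theta^2:\theta\in\Theta\}$, $\lambda=1/64$ and
\[Y=\sup_{f\in\mathcal G}\big[(P_N-P_0)f-\lambda(P_N+P_0)f^2\big].\]
This is the supremum of a jointly Borel function over a Borel set, so it is universally measurable. Take an independent copy $(X_i')$ of the sample and independent random signs $\sigma_i$. By Jensen's inequality and symmetry,
\[\E e^{\lambda NY}\le\E\sup_{f\in\mathcal G}\exp\Big(\sum_{i=1}^N\Big[\lambda\sigma_i\big(f(X_i)-f(X_i')\big)-\lambda^2\big(f(X_i)^2+f(X_i')^2\big)\Big]\Big).\]
Condition on both samples. For each fixed $f$ the exponential has mean at most $1$, because $\cosh(\lambda(y-y'))\le e^{\lambda^2(y^2+y'^2)}$. By step 3, $\mathcal G$ has a $10/N$-net of size $2e^V$. Passing to the net changes the exponent by at most $1$. Thus $\E e^{\lambda NY}\le e^{V+2}$, and with probability at least $1-e^{-u}$ we have $Y\le\xi:=(V+2+u)/(\lambda N)$.

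\smallskip
5. \textit{Conclusion.} Work on this event. The bound for $f_\theta^2$, with $f_\theta^4\le f_\theta^2$, gives $P_Nf_\theta^2\le3P_0f_\theta^2+2\xi$. The bound for $f_\theta$ and \eqref{moments} then give, for all $\theta$,
\[P_Nf_\theta\le P_0f_\theta+\tfrac1{16}P_0f_\theta^2+2\xi\le R-\tfrac1{16}h_\theta^2,\qquad R:=2h_{\theta_*}^2+\eps+2\xi.\]
So $\Upsilon(\theta_*)\le R$. By antisymmetry, $\Upsilon(\hat\theta)\ge-P_Nf_{\hat\theta}\ge h_{\hat\theta}^2/16-R$. Hence $h_{\hat\theta}^2\le32R+16/N$. Finally, $|h_\theta-h(P_0,P_\theta)|\le\sqrt\eps$ for all $\theta$, and we may choose $\theta_*$ to attain the infimum in \eqref{oracle} to within $1/N$.
\end{proof}

\section{Proofs for Section \ref{sec:circuit}}\label{pf:circuit}

We use the following known results.
\begin{enumerate}[label=(F\arabic*)]
\item A definable map on a cube is $C^1$ near every point outside a null set. In a definable family of sets, the finite members have bounded cardinality. In a definable family of functions of one variable, each function is $C^1$ and monotone on the intervals between a bounded number of points \cite{vdD98}.
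\item For a definable set $E\subseteq\R^W\times\R^k$ there is $C_E<\infty$ such that any $n$ fibres $E_{y_1},\dots,E_{y_n}\subseteq\R^W$ give at most $C_En^W$ membership patterns \cite{JL10}.
\item Call $F:\R^n\to\R$ \emph{elementary} if it is a polynomial of degree at most $12$ in the functions $y_i,e^{y_i},\Phi'(y_i),\Phi(y_i)$. Then the sum of the Betti numbers of $\{F=0\}$ is at most $2^{Cn^2}$. This is Khovanskii's bound for a Pfaffian chain of length $3n$ and degree $2$; see \cite{Kho91} and \cite[Chapter 2]{Zel03}.
\item If $Y\to Z$ is a continuous definable surjection of compact sets, then the Betti numbers satisfy $b_k(Z)\le\sum_{p+q=k}b_q(Y^{(p+1)})$. Here $Y^{(p+1)}$ is the fibre product of $p+1$ copies of $Y$ over $Z$; see \cite{GVZ04} and \cite[Chapter 3]{Zel03}.
\end{enumerate}

Circuits are encoded by elementary functions as follows. To node $i$ attach variables $y_i,\sigma_i,l_i$ and the equations
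\[\sigma_i^3=\sigma_i,\qquad y_i=\sigma_ie^{l_i},\qquad(1-\sigma_i^2)l_i=0.\]
Their only solution is $\sigma_i=\sgn y_i$, $l_i=\log|y_i|$. For each node that is not an input, add the equation that sets $y_i$ equal to the appropriate one of: a constant, $y_j+y_k$, $y_jy_k$, $\sigma_j$, $e^{y_j}$, $l_j$, $\Phi(y_j)$. The sum of the squared residuals is the \emph{encoding} of the circuit. It is a nonnegative elementary function of $3t$ variables, of degree at most $6$, that does not involve $\Phi'$. For each value of the inputs it has exactly one zero.

\begin{proof}[Proof of Theorem \ref{thm:circuit}]
We verify Assumption \ref{ass} with $\eps=1/N$.

\smallskip
1. \textit{Reduction to cubes.} When $1/\delta$ is an integer, $\eta_1$ is within $C\delta$ in norm of a histogram with at most $2/\delta^2$ bins of width $\delta$. So $\eta$ is within $1/(2N)$ of a mixture of uniform distributions on at most $(CmN)^{2m}$ cubes. The cubes and their weights do not depend on $\theta$. We treat each cube separately and rescale it to $(0,1)^m$, which adds $O(m)$ nodes to a circuit. Write $T$ for the rescaled $T_\theta$.

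\smallskip
2. \textit{Jacobians.} In case (ii), let $\Omega\subseteq(0,1)^m$ be the set of points near which $T$ is $C^1$, and let $\dot T$ be its Jacobian there. In case (i), let $\Omega=(0,1)^m$, and let $\dot T$ be the formal Jacobian. This is given by the chain rule with $\sgn'=0$ and $(\log|a|)'=a^{-1}$, and is computed by a circuit of size $O(t^2)$. In both cases $\Omega$ has full measure, and:
\begin{enumerate}[label=(P\arabic*)]
\item $\Omega$ is a finite union of Borel sets, on each of which $T$ and $\dot T$ agree with a $C^1$ map defined on a neighbourhood and with its Jacobian.
\end{enumerate}
To see this in case (i), fix the signs of all nodes. Replace each $\sgn$ node by its value, and each logarithm of a node with sign zero by $0$. The resulting map is analytic near the points with these signs. At those points it agrees with $T$ and has Jacobian $\dot T$.

\smallskip
3. \textit{Choice of active coordinates.} For $z\in\Omega$, apply Gauss--Jordan elimination to the rows of $\dot T(z)$ in turn. If the current row is nonzero, take its first entry of largest modulus as pivot, divide the row by it, and clear that column in all other rows. A new pivot row has entries of modulus at most $1$, and each later step at most doubles this bound. Let $I(z)$ be the set of pivot columns, and $(a_{ij}(z))_{j\le m}$ the final row with pivot $i$. Set $a_{ij}(z)=0$ for $i\notin I(z)$. Row operations preserve linear relations among columns. So the columns $\dot T_i$, $i\in I(z)$, are linearly independent, and
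\begin{equation}\label{relation}
\dot T_j=\sum_{i\in I(z)}a_{ij}\dot T_i,\qquad|a_{ij}|\le2^m,\qquad1\le j\le m.
\end{equation}
Put $\Omega_I=\{z\in\Omega:I(z)=I\}$. There is an integer $B$, independent of $\theta$ and of the cube, with the following property.
\begin{enumerate}[label=(P\arabic*),start=2]
\item Every axis-parallel line in the cube can be cut at fewer than $B$ points so that all $\1_{\Omega_I}$ are constant on each open piece. On pieces contained in $\Omega$, the map $T$ is $C^1$, its derivative is the corresponding column of $\dot T$, and every $a_{ij}$ is $C^1$ and monotone.
\end{enumerate}
In case (ii) this follows from (F1). In case (i), one circuit of size $O(t^3)$ computes $T$, $\dot T$, the indicator vector of $I(z)$, the $a_{ij}$, and the formal derivatives of the $a_{ij}$ along the line. Regard the position on the line as its only input. By (F3), the zero set of its encoding has at most $2^{Ct^6}$ connected components. Their projections are intervals, possibly single points, that partition the line. On each of them all nodes have constant sign. As in step 2, the nodes are analytic there and formal derivatives are true derivatives. Hence (P2) holds with $B\le2^{Ct^6}$.

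\smallskip
4. \textit{The surrogate.} Let $M=10m^24^mBN$, and let $G$ be the set of midpoints of the $M$ equal subintervals of $(0,1)$. A \emph{slice of type $I$} is obtained by fixing the coordinates outside $I$ at values in $G$. Let $\lambda_I$ be the product of Lebesgue measure in the coordinates in $I$ and the uniform distribution on $G$ in the others. By Lemma \ref{lem:slice} below, the pushforward of Lebesgue measure on the cube is within $1/(2N)$ of $\sum_IT_\#(\lambda_I|_{\Omega_I})$.

Fix a slice $\Sigma$ of type $I$ and put $r=|I|$. On $\Omega_I$ let $J_I>0$ be the square root of the Gram determinant of the columns $\dot T_i$, $i\in I$, with $J_\emptyset=1$. By (P1), $\Sigma\cap\Omega_I$ splits into countably many Borel sets, on each of which $T$ agrees with an injective $C^1$ immersion of an open subset of $\Sigma$. So the fibres of $T$ in $\Sigma\cap\Omega_I$ are countable. Being definable, they are finite. By the area formula, the image under $T$ of $\lambda_I|_{\Sigma\cap\Omega_I}$ has the $\Hs^r$-density
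\begin{equation}\label{area}
x\mapsto\sum_{z\in\Sigma\cap\Omega_I,\ T(z)=x}\frac{M^{r-m}}{J_I(z)}.
\end{equation}
We take as terms for $(\theta,x,r)$ the summands in \eqref{area}, multiplied by the weight of the cube, over all cubes of positive weight and all slices with $|I|=r$. Then Assumption \ref{ass}(ii) holds. The total number $K$ of slices is at most $(CmN)^{2m}(M+1)^m$, so
\[\log K\le Cm(\log N+m+\log B).\]

\smallskip
5. \textit{Counting.} Each $\nu_\theta(x,r,a)$ is a sum of at most $K$ counts of the form
\begin{equation}\label{slicecount}
\#\{z\in\Sigma\cap\Omega_I:\ T(z)=x,\ a'J_I(z)<1\},
\end{equation}
where $a'$ does not depend on $\theta$.

In case (i), the condition in \eqref{slicecount} is the vanishing of a circuit of size $O(t^3)$ with inputs $\theta$ and $(z_i)_{i\in I}$. By Lemma \ref{lem:count} below, each count is at most $2^{Ct^6}$, and $nK$ counts take at most $(nK2^{CWt^6})^W$ joint values. So we may take $A=K2^{CWt^6}$, which gives $W\log(AN)\le C(Wm\log N+t^8)$.

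In case (ii), the counts are bounded by some $M_0$ depending only on $T$, by (F1). The conditions that \eqref{slicecount} be at least $i$, for $i\le M_0$, are fibres of one definable set. By (F2), $nK$ counts take at most $C_T'(nKM_0)^W$ joint values, with $C_T'$ depending only on $T$. This gives $W\log(AN)\le CWm\log N+C_T$.

In both cases $q^r_\theta(x)$ is a sum over a definable set of bounded cardinality, so it is definable. Theorem \ref{thm:general} completes the proof.
\end{proof}

The next lemma is the geometric step. By \eqref{relation}, motion in an inactive coordinate has the same effect on $T$ as a bounded motion in the active ones. An integration by parts in the latent space, as in Malliavin calculus, then removes the derivative from the test function.

\begin{lem}\label{lem:slice}
Let $\lambda$ be Lebesgue measure on $(0,1)^m$. Under \eqref{relation} and (P2),
\[\Big\|T_\#\lambda-\sum_IT_\#(\lambda_I|_{\Omega_I})\Big\|\le\frac{5m^24^mB}{M}.\]
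\end{lem}

\begin{proof}
Compactly supported $C^1$ splines are dense in $C_0(\R^d)$. It therefore suffices to test against semialgebraic $\phi\in C^1_c(\R^d)$ with $|\phi|\le1$. Fix $I$, and set
\[f=\1_{\Omega_I}\,\phi\circ T,\qquad f_i=\1_{\Omega_I}\,\nabla\phi(T)\cdot\dot T_i .\]
By (P2), on each piece of a line in direction $i$ the function $f$ is $C^1$ with derivative $f_i$. Since $f$ is bounded and definable, (F1) shows that $\int|f_i|\,dz_i$ is bounded uniformly over such lines. This justifies the uses of Fubini's theorem below.

Integrate by parts on each piece, using $|f|\le1$, $|a_{ij}|\le2^m$ and the monotonicity of $a_{ij}$. This gives $|\int_0^1a_{ij}f_i\,dz_i|\le2^{m+2}B$ on every line in direction $i$.

Now fix $j\notin I$ and all coordinates outside $I\cup\{j\}$. Write $s=z_j$ and $v=(z_i)_{i\in I}$. By \eqref{relation} we have $f_j=\sum_{i\in I}a_{ij}f_i$, so for every $s$,
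\[\Big|\int f_j(s,v)\,dv\Big|\le B':=m2^{m+2}B .\]
Let $E$ be one of the $M$ open subintervals of $(0,1)$, and let $n_E(v)$ be the number of discontinuities of $f(\cdot,v)$ in $E$. Then $\sum_En_E(v)\le B$. For $s<s'$ in $E$,
\[\Big|f(s',v)-f(s,v)-\int_s^{s'}f_j(y,v)\,dy\Big|\le2n_E(v).\]
Integrating over $v$, we see that $F(s)=\int f(s,v)\,dv$ varies by at most $B'/M+2\int n_E(v)\,dv$ on $E$. Summing over $E$,
\[\Big|\int_0^1F(s)\,ds-\frac1M\sum_{s\in G}F(s)\Big|\le\frac{B'+2B}{M}.\]
This holds for all values of the fixed coordinates. Discretizing the coordinates outside $I$ one at a time therefore gives $|\int f\,d\lambda-\int f\,d\lambda_I|\le m(B'+2B)/M\le5m^22^mB/M$. Sum over the $2^m$ sets $I$, and recall that $\lambda(\Omega)=1$.
\end{proof}

It remains to control how numbers of preimages vary with the parameter.

\begin{lem}\label{lem:count}
Let $\mathcal C_1,\dots,\mathcal C_n$ be real-valued circuits of size at most $t$, where $\mathcal C_j$ has inputs $\theta\in\R^W$ and $v\in\R^{k_j}$. Suppose that $\nu_j(\theta)=\#\{v:\mathcal C_j(\theta,v)=0\}$ is always finite. Then $\nu_j\le2^{Ct^2}$, and $(\nu_1(\theta),\dots,\nu_n(\theta))$ takes at most $n^W2^{CW^2t^2}$ values.
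\end{lem}

\begin{proof}
Add the square of the output variable to the encoding of $\mathcal C_j$. We obtain an elementary function $F_j\ge0$ such that $F_j(\theta,\cdot)$ has exactly $\nu_j(\theta)$ zeros. The first claim follows from (F3).

Choose a finite set $\Theta_0$ containing one parameter for each value of the vector. Take $R$ larger than $|\theta|^2+|y'|^2$ for all $\theta\in\Theta_0$ and all zeros $y'$ of the functions $F_j(\theta,\cdot)$. With $y=(y',y_0)$, put
\[G_j(\theta,y)=F_j(\theta,y')+(|\theta|^2+|y'|^2+y_0^2-R)^2 .\]
The sublevel sets of $G_j$ are compact. For $\theta\in\Theta_0$, the function $G_j(\theta,\cdot)$ has $2\nu_j(\theta)$ zeros. Its critical values form a definable set, which is null by Sard's theorem and hence finite. Choose $\tau>0$ below all positive critical values, for all $j$ and all $\theta\in\Theta_0$. Choose it also so small that distinct zeros lie in distinct components of $\{G_j(\theta,\cdot)\le\tau\}$. The minimum of $G_j(\theta,\cdot)$ on each component is a critical value, so it is zero. Thus for $\theta\in\Theta_0$ this sublevel set has exactly $2\nu_j(\theta)$ components.

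Let $\pr$ denote projection to $\theta$, and define the compact sets
\[Y_j=\{G_j=\tau,\ \nabla_yG_j=0\},\qquad Z=\bigcup_j\pr(Y_j).\]
Then $Z\cap\Theta_0=\emptyset$. Over $\R^W\setminus Z$, the set $\{G_j\le\tau\}$ is a manifold with boundary. On it $\pr$ is proper, and is a submersion both on the interior and on the boundary. By Ehresmann's theorem, the number of components of the fibre is locally constant. So the points of $\Theta_0$ lie in distinct components of $\R^W\setminus Z$. Alexander duality gives $|\Theta_0|\le1+b_{W-1}(Z)$.

Apply (F4) to the map from the disjoint union of the $Y_j$ onto $Z$. For $p\le W$, the $p$-fold fibre product is the disjoint union of $n^p$ sets
\[\{(\theta,y^1,\dots,y^p):(\theta,y^i)\in Y_{j_i}\text{ for all }i\}.\]
Each is the zero set of a sum of squares, which is an elementary function of at most $5Wt$ variables. By (F3), $b_{W-1}(Z)\le Wn^W2^{CW^2t^2}$.
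\end{proof}

\section{Proofs for Section \ref{sec:relu}}\label{pf:relu}

The \emph{pattern} of a ReLU network at a point $z$ records which hidden units have positive pre-activation. On the set of points with a given pattern, $T_\theta$ is given by an affine formula. We write $D_\theta(z)$ for the linear part of the formula belonging to the pattern at $z$. Fix $z$ and the pattern in the first $l-1$ layers. Then the pre-activations in layer $l$ are polynomials in $\theta$ of degree at most $l$. Given the whole pattern, the entries of $T_\theta(z)$ and $D_\theta(z)$ are polynomials of degree at most $L+1$.

\begin{proof}[Proof of Theorem \ref{thm:relu}]
We verify Assumption \ref{ass} with $\eps=1/N$. Steps 1--3 prove part (i).

\smallskip
1. \textit{Approximation by a Gaussian mixture.} Let $1/\delta$ be an integer. Draw a point from $\eta$, round each coordinate down to $\delta^2\Z$ and clip it to $[-1/\delta,1/\delta]$. Call the result $Y$. It takes $K\le(3/\delta^3)^m$ values $y$, with probabilities $\pi_y$. Its coordinates are independent, and their atoms have mass at most $2\delta^2$.

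Put $Z=Y+\delta\xi$, with $\xi$ an independent standard Gaussian vector. Clipping occurs with probability at most $\delta^2$ in each coordinate. Moreover, $\|N(a,\delta^2)-N(a',\delta^2)\|\le|a-a'|/\delta$ and $\|\eta_1*N(0,\delta^2)-\eta_1\|\le2\delta$. So the law of $Z$ is within $Cm\delta$ of $\eta$.

Along any line, the patterns form at most $B=(U+1)^L$ intervals. Indeed, each layer splits each interval from the previous layers into at most $U+1$ parts. Move from $Y$ to $Z$ one coordinate at a time. At step $j$, condition on $\xi_j$ and on the other coordinates. A given endpoint of one of these intervals lies between $Y_j$ and $Z_j$ with probability at most $2(\delta|\xi_j|+\delta^2)$. Hence $Y$ and $Z$ have the same pattern with probability at least $1-4mB\delta$. In that case $T_\theta(Z)=T_\theta(Y)+\delta D_\theta(Y)\xi$.

Choose $1/\delta=\lceil CmBN\rceil$ and put $\Sigma_{\theta,y}=\delta^2D_\theta(y)D_\theta(y)^\top$. For all $\theta$ we obtain
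\begin{equation}\label{mixture}
\Big\|P_\theta-\sum_y\pi_yN\big(T_\theta(y),\Sigma_{\theta,y}\big)\Big\|\le\frac1{2N},\qquad\log K\le Cm(L\log H+\log N).
\end{equation}

\smallskip
2. \textit{The surrogate.} Let $e_r(\Sigma)$ be the sum of the principal $r\times r$ minors of $\Sigma$, with $e_0=1$. A positive semidefinite matrix $\Sigma$ has rank $r$ and contains $v$ in its range if and only if
\begin{equation}\label{rank}
e_r(\Sigma)>0\quad\text{and}\quad e_{r+1}(\Sigma+vv^\top)\le0.
\end{equation}
In that case $N(0,\Sigma)$ has $\Hs^r$-density $(2\pi)^{-r/2}e_r(\Sigma)^{-1/2}e^{-\beta/2}$ at $v$. Here, by the matrix determinant lemma,
\[\beta=v^\top\Sigma^+v=\frac{e_r(\Sigma+vv^\top)}{e_r(\Sigma)}-1 .\]
Let $\zeta=1/(3N)$ and $E(\beta)=\exp(-\zeta\lceil\beta/\zeta\rceil/2)\,\1\{\beta\le m/\zeta\}$. Under this Gaussian, $\beta$ has mean $r\le m$. By Markov's inequality, replacing $e^{-\beta/2}$ by $E(\beta)$ changes the measure by at most $\zeta/2+\zeta=1/(2N)$ in norm.

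For each $y$, take $\Sigma=\Sigma_{\theta,y}$ and $v=x-T_\theta(y)$. If \eqref{rank} holds and $E(\beta)>0$, put the term $\pi_y(2\pi)^{-r/2}e_r(\Sigma)^{-1/2}E(\beta)$ in the list for $(\theta,x,r)$. The lists have at most $K$ terms and their sums are semialgebraic. By \eqref{mixture}, Assumption \ref{ass}(i) and (ii) hold.

\smallskip
3. \textit{Counting.} Fix $(x,r,a)$, a point $y$ and the pattern at $y$. Whether $y$ contributes a term larger than $a$ is determined by which of the following are positive: the two quantities in \eqref{rank}, and
\[e_r(\Sigma+vv^\top)-(1+k\zeta)e_r(\Sigma),\qquad\pi_y^2(2\pi)^{-r}e^{-k\zeta}-a^2e_r(\Sigma),\qquad0\le k\le m/\zeta^2 .\]
These are $s\le CmN^2$ polynomials in $\theta$ of degree at most $D=2(m+1)(L+1)$. Apply Lemma \ref{lem:pattern} below to the $nK$ pairs of a triple and a point $y$. This gives Assumption \ref{ass}(iii) with
\[A=6K(U+s)D\,(6WUL)^L .\]
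Since $L\le U\le H$, we have $\log A\le Cm(L\log H+\log N)$. Theorem \ref{thm:general} proves part (i).

\smallskip
4. \textit{Pullbacks.} If $T_\theta$ is bijective, then $(T_\theta)^\#\eta$ has Lebesgue density
\[(2\pi)^{-d/2}\,|\det D_\theta(x)|\,e^{-\beta/2},\qquad\beta=|T_\theta(x)|^2.\]
Replace $e^{-\beta/2}$ by $E(\beta)$ and use the result, when positive, as the only term, with $r=d$. The error is at most $1/(2N)$, as in step 2. Given the pattern at $x$, the comparison with $a$ is decided by the polynomials $\beta-k\zeta$ and $(2\pi)^{-d}e^{-k\zeta}(\det D_\theta(x))^2-a^2$, for $0\le k\le m/\zeta^2$. So step 3 applies with $K=1$, which proves part (ii).
\end{proof}

The usual layer-by-layer count of patterns at $n$ points \cite{BHLM19} grows like $n^{WL}$. As $n$ is exponentially large above, this would cost an extra factor $L$. The next lemma separates the roles of $n$ and $L$. It uses a perturbation argument of the kind found in \cite{War68,KM97}.

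\begin{lem}\label{lem:pattern}
Let $y_1,\dots,y_n\in\R^m$, with repetitions allowed. For each $j$ and each pattern at $y_j$, fix $s$ polynomials in $\theta$ of degree at most $D$, where $D\ge L$. For each $j$, record the pattern at $y_j$ and which of the associated polynomials are positive. As $\theta$ ranges over $\R^W$, the number of joint records is at most
\[\big(6n(U+s)D\big)^W(6WUL)^{WL}.\]
\end{lem}

\begin{proof}
Regard the extra polynomials as layer $L+1$. Let $\Gamma_l(n)$ be the largest number of joint records of the first $l$ layers at $n$ or fewer points, with $\Gamma_0=1$. Suppose that these layers involve at most $s_l$ tests per point, of degree at most $D_l$. We claim that
\begin{equation}\label{recursion}
\Gamma_l(n)\le(6ns_lD_l)^W\,\Gamma_{l-1}(W).
\end{equation}
The lemma follows by iteration, with $(s_l,D_l)=(U,L)$ for $l\le L$ and $(s_{L+1},D_{L+1})=(U+s,D)$.

For a record $\sigma$ and a test $k$, let $p_k^\sigma$ be the polynomial being tested. It is determined by the lower layers of $\sigma$ at the same point. For each record that occurs, choose a parameter $\theta_\sigma$ producing it. Choose numbers $0<\tau_k<\tau_k'$ below all positive values $p_k^\sigma(\theta_\sigma)$. A polynomial map from $\R^W$ to $\R^{W+1}$ has null image. So we may also require that, for each $\sigma$, no $\theta$ satisfies $p_k^\sigma(\theta)\in\{\tau_k,\tau_k'\}$ for $W+1$ different $k$. Define
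\[E_\sigma=\{\theta:\ p_k^\sigma(\theta)\ge\tau_k'\text{ if test $k$ is positive in }\sigma,\ \ p_k^\sigma(\theta)\le\tau_k\text{ otherwise}\}.\]
The set $E_\sigma$ is closed and contains $\theta_\sigma$. These sets are disjoint, as one sees from a test in the lowest layer in which two records differ.

Choose a point of $E_\sigma$ at which the set $I$ of constraints holding with equality is maximal. Then $|I|\le W$. Let $V$ be the variety defined by these equalities. By maximality, no other constraint is an equality anywhere on $V\cap E_\sigma$. So $V\cap E_\sigma$ is open and closed in $V$, and $E_\sigma$ contains a connected component of $V$.

The variety $V$ is specified by $I$, by the choice of $\tau_k$ or $\tau_k'$ for $k\in I$, and by the records of the first $l-1$ layers at the at most $W$ points involved. There are at most $(2ns_l+1)^W\Gamma_{l-1}(W)$ possibilities. By Milnor's bound \cite{Mil64}, each variety has at most $D_l(2D_l-1)^{W-1}$ components. This proves \eqref{recursion}.
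\end{proof}

We turn to the minimax rates. We write $\{y\}$ for the fractional part of $y$. For $M=2^k\ge4$ and $n\in\Z_M=\{0,\dots,M-1\}$ with binary digits $e_1,\dots,e_k$, most significant first, define
\[\chi_M(n)=e_1e_2+e_3+\dots+e_k\bmod2,\qquad\gamma_M(s)=\frac1M\sum_{n\in\Z_M}(-1)^{\chi_M(n)+\chi_M(n+s)},\]
where $n+s$ is taken modulo $M$. Lemma \ref{lem:thue} below shows that $|\gamma_M(s)|\le1/2$ for $s\ne0$.

\begin{proof}[Proof of Theorem \ref{thm:minimax}]
Under the hypotheses, $H=W\asymp w^2L$, $\log W\asymp\log w$ and $\log N\le L\log w$. The upper bounds follow by integrating the tail bounds of Theorem \ref{thm:relu} and using $h^2\le2$. For pullbacks we take $\Theta$ to be the semialgebraic set of parameters for which $\mathrm{id}+f$ is bijective. We now prove the lower bounds.

\smallskip
1. \textit{Threshold units.} We allow units $\1\{a\ge0\}$ in our constructions. Replace each by the two ReLU units in $(1+a/\tau)_+-(a/\tau)_+$. At every fixed input the output is then unchanged for all sufficiently small $\tau>0$. So the pushforwards converge in norm as $\tau\to0$. The minimax risk of a class equals that of its closure in norm. Threshold units therefore only double the width, and the replacement preserves triangular structure. Any value can be carried through a layer as $y=y_+-(-y)_+$.

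\smallskip
2. \textit{Building blocks.} Fix a small universal $c_1>0$. Let $\ell=\lfloor c_1L\rfloor$ and $v=\lfloor c_1w\rfloor$, and let $b$ be the largest power of two not exceeding $c_1w/m$. Put
\[J=v^2\ell,\qquad\Lambda=b^\ell,\qquad\rho=\Lambda^{-1/2}.\]
For $C_0$ large we have $b\ge\max\{4,w^{1/4}\}$. Hence $J\asymp W$, $\log\Lambda\asymp L\log W$ and $\Lambda\ge m^{\ell/2}$. In particular, by enlarging $C_0$ we can make
\begin{equation}\label{small}
m^2\rho\log\Lambda\quad\text{smaller than any given universal constant.}
\end{equation}
All networks below have width $O(v+mb)$ and depth $O(\ell)$. They fit in the architecture when $c_1$ is small.

\emph{Tables.} For $\kappa\in(0,1]$, let $j(z_1)=1+\lfloor Jz_1/\kappa\rfloor$ if $0\le z_1<\kappa$, and $j(z_1)=0$ otherwise. Under either choice of $\eta_1$, each value $1,\dots,J$ has probability between $\kappa/(5J)$ and $\kappa/J$. For $a_0=0$ and any $a_1,\dots,a_J\ge0$, the map $z_1\mapsto a_{j(z_1)}$ is computed with width $O(v)$ and depth $O(\ell)$; compare \cite{DDFHP22}. To see this, arrange the entries in $\ell$ arrays $(a_{pq})$ of size $v\times v$. Process the arrays in turn, keeping a running sum. For array $i\in\{0,\dots,\ell-1\}$ put $y=Jz_1/\kappa-iv^2$. One layer of thresholds gives the indicators of $\lfloor y/v\rfloor=p$ for $0\le p<v$. From these, $p$ and row $p$ are obtained linearly, the row being zero if $y\notin[0,v^2)$. A second layer gives the indicators $\1_q$ of $\lfloor y-vp\rfloor=q$. A third computes $\sum_q(a_{pq}-(1-\1_q)\max_ja_j)_+$.

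\emph{Digits.} For $y\in[0,1)$, one layer of $b$ thresholds gives any function of the first base-$b$ digit $e$ of $y$, and so also the remainder $by-e$. Repeat this $\ell$ times, adding bits modulo $2$ by $|s-s'|$. With width $O(b)$ and depth $O(\ell)$ we obtain $\lfloor\Lambda y\rfloor$, $\{\Lambda y\}$, and any sum modulo $2$ of bits that each depend on one digit. Since $b\ge4$, the bit $\chi_\Lambda(\lfloor\Lambda y\rfloor)$ is such a sum.

\emph{Uniform variables.} Put $y=\rho z+1/2$, $\tilde y=y_+-(y-1)_+-\1\{y\ge1\}\in[0,1)$ and $\omega(z)=\{\Lambda\tilde y\}$. Then
\begin{equation}\label{omega}
\omega(z)=\{z/\rho\}\qquad\text{for }|z|<1/(2\rho).
\end{equation}
For $Z\sim\eta_1$, the density of $\{Z/\rho\}$ is a Riemann sum with mesh $\rho$ for the density of $\eta_1$, whose total variation is at most $2$. So the law of $\omega(Z)$ is within $C\rho$ in norm of the uniform law on $[0,1)$.

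\smallskip
3. \textit{Reduction to testing.} Let $M\ge16$. Suppose that distributions $R_a$, $a\in\Z_M$, and $R_*$ satisfy
\begin{equation}\label{packing}
\KL(R_a,R_*)\le2,\qquad\|R_a-R_{a'}\|\ge c\quad(a\ne a').
\end{equation}
Suppose also that for each $\mathbf a=(a_1,\dots,a_J)\in\Z_M^J$, the closure of the model contains a distribution $P_{\mathbf a}$ of the following form. An observation is equivalent to a pair. Its first member has a law that does not depend on $\mathbf a$, and determines $j=j(z_1)$. Given the first member, the second has law $R_{a_j}$. We claim that the minimax risk is then at least
\begin{equation}\label{fano}
c\min\{1,J\log M/N\}.
\end{equation}

Indeed, $h^2(P_{\mathbf a},P_{\mathbf a'})\ge c(\kappa/J)\,\#\{j:a_j\ne a_j'\}$. Draw $\mathbf a$ uniformly and take $\kappa=\min\{1,J\log M/(8N)\}$. Condition on the entries other than $a_j$, and compare with the distribution in which $R_{a_j}$ is replaced by $R_*$. This shows that the mutual information between $a_j$ and the sample is at most $2N\kappa/J\le\frac14\log M$. By Fano's inequality, any estimate of $a_j$ is wrong with probability at least $1/2$. Given an estimator $\hat P$, let $P_{\hat{\mathbf a}}$ be a closest member of the family. Then $h(P_{\hat{\mathbf a}},P_{\mathbf a})\le2h(\hat P,P_{\mathbf a})$, and \eqref{fano} follows.

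\smallskip
4. \textit{Part (i).} Let $M=\Lambda^{m-1}$ and $n=\sum_{k=2}^m\Lambda^{k-2}\lfloor\Lambda\omega(z_k)\rfloor\in\Z_M$. Let the first output be
\[2Mj+2\big((n+a_j)\bmod M\big)+\chi_M(n),\qquad j=j(z_1),\]
and let the other outputs be zero. This uses two tables and $m-1$ digit networks in parallel. It also uses one threshold for the reduction modulo $M$, and $m$ thresholds for the parity of $m-1$ bits.

The output is equivalent to the pair formed by $j$ and $((n+a_j)\bmod M,\chi_M(n))$. Let $R_a$ be the law of $((n+a)\bmod M,\chi_M(n))$, and let $R_*$ be uniform on $\Z_M\times\{0,1\}$. The law $(p_n)$ of $n$ is within $\delta=Cm\rho$ of the uniform law in norm. If it were exactly uniform, we would have $\|R_a-R_{a'}\|=1-\gamma_M(a-a')\ge1/2$. So $\|R_a-R_{a'}\|\ge1/2-2\delta\ge1/4$ by \eqref{small}. Next, the $p_n$ larger than $2/M$ sum to at most $2\delta$. Using \eqref{small} again,
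\[\KL(R_a,R_*)=\log2+\sum_np_n\log(Mp_n)\le2\log2+2\delta\log M\le2 .\]
Thus \eqref{packing} holds. Since $J\log M\asymp mWL\log W$, \eqref{fano} proves part (i).

\smallskip
5. \textit{Triangular pushforwards.} Let $M=\Lambda^{d-2}$, and define $x=T(z)$ by
\begin{align*}
x_1&=z_1,\qquad x_2=z_2+\rho\,a_{j(z_1)}/M,\\
x_k&=z_k-\rho\{\Lambda\omega(z_{k-1})\}\qquad(3\le k\le d-1),\\
x_d&=z_d+g(z),\qquad\text{where }\ g(z)=\sum_{k=2}^{d-1}\chi_\Lambda(\lfloor\Lambda\omega(z_k)\rfloor)\bmod2 .
\end{align*}
This map is triangular, and $T-\mathrm{id}$ is a network of the allowed size. Let $R_a$ be the law of $(x_2,\dots,x_d)$ given $z_1$, when $a_{j(z_1)}=a$. Let $R_*$ be standard Gaussian. The map preserves volume and $x_k-z_k$ is independent of $z_k$. Hence
\[\KL(R_a,R_*)=\tfrac12\E|x-z|^2\le\tfrac12(d\rho^2+1)\le1.\]

Let $a\ne a'$, and draw $x$ from $R_a$. Let $z$ and $z'$ be its preimages for the values $a$ and $a'$, so that $z$ is standard Gaussian. Then $|z_k-z_k'|<\rho$ for $2\le k\le d-1$. Outside an event of probability $Cd\rho^2$, formula \eqref{omega} applies to all these $z_k$ and $z_k'$. We have
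\[\frac{z_2'-z_2}{\rho}=\frac{a-a'}{M},\qquad\frac{z_k'-z_k}{\rho}=\{\Lambda\omega(z_{k-1}')\}-\{\Lambda\omega(z_{k-1})\}\quad(3\le k\le d-1).\]
Outside the exceptional event, induction on $k$ therefore gives
\[\omega(z_k')=\{\omega(z_k)+s_k\},\qquad s_k=\Lambda^{k-2}(a-a')/M,\qquad2\le k\le d-1 .\]
Since $s_2\notin\Z$ and $\Lambda s_{d-1}\in\Z$, some $k$ in this range has $s_k\notin\Z$ and $\Lambda s_k\in\Z$.

Suppose for a moment that the independent variables $\omega(z_k)$ were exactly uniform and the last display always held. Then $\E(-1)^{g(z)+g(z')}$ would be a product of factors of modulus at most $1$. One factor would be $\gamma_\Lambda(\Lambda s_k)$, which has modulus at most $1/2$. Accounting for the two approximations and using \eqref{small},
\[R_a\big(g(z)\ne g(z')\big)\ge\tfrac14-Cd\rho\ge\tfrac15 .\]

Both $g(z)$ and $g(z')$ are functions of $x_2,\dots,x_{d-1}$. Given these coordinates, $x_d$ is $N(g(z),1)$ under $R_a$ and $N(g(z'),1)$ under $R_{a'}$. Put $\phi(x)=\sgn(|x_d-g(z')|-|x_d-g(z)|)$. Then $R_a\phi\ge(2\Phi(1/2)-1)/5$ and $R_{a'}\phi\le0$. So \eqref{packing} holds. Since $J\log M\asymp dWL\log W$, \eqref{fano} gives the first lower bound in part (ii).

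\smallskip
6. \textit{Triangular pullbacks.} Use the construction of step 5 in dimension three, so that $M=\Lambda$, and leave the other coordinates unchanged. After thresholds are replaced by ReLU units, the map has the form
\[T(z)=\big(z_1,\ z_2+f(z_1),\ z_3+g(z_2),\ z_4,\dots,z_d\big),\]
where $f$ and $g$ are ReLU networks of width $O(v+b)$ and depth $O(\ell)$. Its inverse
\[S(x)=\big(x_1,\ x_2-f(x_1),\ x_3-g(x_2-f(x_1)),\ x_4,\dots,x_d\big)\]
lies in $\mathcal K(d)$, and $S^\#\eta=T_\#\eta$. Now \eqref{fano} with $J\log\Lambda\asymp WL\log W$ completes the proof.
\end{proof}

The recursion in the next proof is Mahler's recursion for the Thue--Morse sequence \cite{Mah27}.

\begin{lem}\label{lem:thue}
For $M=2^k\ge4$ and $s\in\Z_M\setminus\{0\}$, we have $|\gamma_M(s)|\le1/2$.
\end{lem}

\begin{proof}
We prove this by induction, together with $\gamma_M(1)=\gamma_M(-1)\in[-1/2,0]$. For $M=4$, $\gamma_4(s)=0$ for all $s\ne0$. For $e\in\{0,1\}$ we have $\chi_{2M}(2n+e)=\chi_M(n)+e\bmod2$. Hence
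\[\gamma_{2M}(2s)=\gamma_M(s),\qquad\gamma_{2M}(2s+1)=-\tfrac12\big(\gamma_M(s)+\gamma_M(s+1)\big).\]
This gives the bound at all nonzero arguments other than $\pm1$. Finally, $\gamma_{2M}(\pm1)=-(1+\gamma_M(1))/2\in[-1/2,-1/4]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:holder}]
Here constants may depend on $\alpha,c_1,B$ and the architecture of $G$. Let $s=\lceil\alpha\rceil$ and divide $[0,1]^k$ into $n^k$ equal cubes. On each cube, replace $p$ by its Taylor polynomial of degree $s-1$ at a corner, with error $O(n^{-\alpha})$. After rescaling to the unit cube, this polynomial is a constant of size at least $c_1$ plus a polynomial with coefficients $O(1/n)$. For large $n$ it therefore has positive coefficients in the tensor Bernstein basis of degree $s-1$. Normalizing, we obtain a density $\tilde p$ with $h(p,\tilde p)=O(n^{-\alpha})$. It is a mixture of $(ns)^k$ products of rescaled $\mathrm{Beta}(i,s+1-i)$ densities.

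The $i$-th smallest of $s$ independent uniform variables has law $\mathrm{Beta}(i,s+1-i)$. Take the uniform reference with $m=ks+1$. A layer of thresholds applied to the first input selects a mixture component. It returns the corner of its cube and, for each coordinate, the indicators $\1_i$ of the order $i$. A fixed network of maxima and minima sorts the other inputs in $k$ groups. In each group, $\sum_i(y_{(i)}-1+\1_i)_+$ selects the required order statistic.

This samples from $\tilde p$ with bounded depth and $O(n^k)$ units and weights. Remove the thresholds as in step 1 of the preceding proof of Theorem \ref{thm:minimax}. Then compose with $G_\vartheta$, which cannot increase Hellinger distances. Theorem \ref{thm:relu}(i) bounds the risk by $O(n^{-2\alpha}+n^k\log(nN)/N)$. Take $n$ of order $(N/\log N)^{1/(2\alpha+k)}$.
\end{proof}

\end{document}
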